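# Wyner–Ziv Coding over Broadcast Channels: The Gaussian Distortion Region of K Receivers to Within a Factor 2K

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission of a Gaussian source to $K$ receivers over a Gaussian broadcast channel when each receiver has its own Gaussian side information. The receivers may be ranked differently by channel quality, side information and target distortion. We give an explicit region, computed by at most $2K-1$ water-filling steps, that determines the distortion region to within a factor $2K$ at the same power and bandwidth. The factor does not depend on the signal-to-noise ratios, the side information or the bandwidth ratio. It can also be bounded by $2(1+\log(1/D_{\min}))$ for any number of receivers. The inner bound is digital, and uses a channel code for receivers that know some of the messages. We further show that this form of source–channel separation is within the same factor of optimal on every discrete memoryless broadcast channel.

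**Index Terms.** Broadcast channel, joint source–channel coding, side information, Wyner–Ziv coding.

## I. Introduction

When a source is sent to one receiver that has correlated side information, Wyner–Ziv compression [1] followed by channel coding is optimal [2]. With several receivers this is no longer true, even for lossless reproduction. Tuncel [3] solved the lossless problem, and showed that a receiver with good side information can make up for a poor channel in a way that ordinary separation does not permit.

The lossy problem, Wyner–Ziv coding over broadcast channels, was introduced by Nayak, Tuncel and Gündüz [4]. They gave a common-description scheme for $K$ receivers and layered schemes for two. In the quadratic Gaussian case they proved optimality when all receivers have the same combined channel and side-information quality. Gao and Tuncel [5] added hybrid digital–analog schemes for two receivers. The converse used in [4] is the point-to-point bound at each receiver.

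More is known without side information. Reznic, Feder and Zamir [6] derived a two-receiver outer bound, and Tian, Diggavi and Shamai [7] proved that ordinary separation is within a factor $K$ of optimal. That conclusion fails once the receivers have side information: the loss of separation is then unbounded, as an example in Section III recalls. For three or more receivers with side information, we know of no earlier characterization within a factor that is uniform in the bandwidth ratio.

In this work we give such a characterization. Each receiver is assigned an interval on the axis of precision (inverse distortion), running from the precision of its side information to the precision it requires. The axis is then treated as a sequence of messages. A receiver knows the messages below its interval and wants those inside it. We show that the original problem and this message problem are equivalent up to a factor $2K$ in distortion. We also compute the power that the message problem needs.

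There are three difficulties.

- Side information does not reveal any message exactly, although the channel decoder needs exact knowledge. We resolve this by sending the finer layers of the source description first, and the coarser layers in later blocks.
- A converse must extract message rates from a code whose only guarantee is a mean squared error. We use a chain of noisy copies of the source, placed so that the losses of the different receivers share one budget.
- The channel part must be solved exactly. A loss of a constant number of bits per channel use would multiply the distortions by a factor exponential in the bandwidth ratio. Since the signal-to-noise ratios (SNRs) along the message sequence need not be monotone, the converse of Bergmans [8] does not suffice.

Several of our tools come from earlier work. A noisy copy of the source was used as an auxiliary variable by Ozarow [9] and in [6]. The chain of such copies, Lemma 1 without side information, and the conversion of a source–channel code into a superposition code are from [7]. Khezeli and Chen [10] related two-receiver converses of this kind to channels with message side information. Those channels are studied for two and three receivers in [11]–[13]. Layered Wyner–Ziv descriptions appear in [14], and a block-Markov version of Tuncel's scheme in [15]. Our use of mutual information as a function of SNR is close to that of [16], [17].

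Section II formulates the problem and collects three lemmas. Section III states the results for the Gaussian channel, and Section IV proves them. Section V treats general broadcast channels, and Section VI concludes.

## II. Problem Formulation and Preliminaries

Logarithms are natural unless stated otherwise, and $K\ge2$. The source $S$ is memoryless and standard Gaussian. Receiver $k$ observes the side information
$$T_k=(a_k-1)S+\sqrt{a_k-1}\,G_k,\qquad a_k\ge1,$$
so that $\operatorname{Var}(S\mid T_k)=1/a_k$. It also observes the channel output
$$Y_k=\sqrt{\gamma_k}\,X+N_k,\qquad \gamma_k>0 .$$
The noises $G_k$ and $N_k$ are memoryless, standard Gaussian, and independent of each other and of the source. No order is assumed among the $a_k$ or the $\gamma_k$.

**Definition 1.** An $(m,n)$ code consists of an encoder $S^m\mapsto X^n$ with $\mathbb E\|X^n\|^2\le nP$, and decoders $(Y_k^n,T_k^m)\mapsto\hat S_k^m$. A vector $D$ with $0<D_k\le1/a_k$ is *achievable* at bandwidth ratio $b>0$ if, for every $\epsilon>0$, some code has $n\le(b+\epsilon)m$ and
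$$\tfrac1m\mathbb E\|S^m-\hat S_k^m\|^2\le D_k+\epsilon\quad\text{for all }k.$$
The set of achievable vectors is $\mathcal D$.

For $c\ge1$, we write $[cD]$ for the vector with entries $\min\{cD_k,1/a_k\}$.

Let $B$ be an $m$-dimensional standard Brownian motion, independent of the source and the channel noise. Put
$$U(v)=(v-1)S^m+B(v-1),\qquad v\ge1. \tag{1}$$
Given $U(v)$, each source sample has variance $1/v$. For $v<v'$, the variables $U(v)-U(v')-S^m$ form a Markov chain. The distortion at receiver $k$ depends only on the law of $(S^m,T_k^m,Y_k^n)$, so we may take $T_k^m=U(a_k)$.

The first lemma extends [7, Lemma 1] to receivers with side information. It is proved in the Appendix.

**Lemma 1.** Suppose receiver $k$ has distortion at most $d$, and let $\delta=1/d-a_k$. For $a_k\le v<v'$,
$$I\big(U(v');Y_k^n\mid U(v)\big)\ge\frac m2\log\frac{v'(v+\delta)}{v(v'+\delta)} .$$

We also need two published results.

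**Lemma 2** (Costa [18]). Let $X^n$ have finite second moment, and let $N^n$ be an independent standard Gaussian vector. Then $\exp\{\frac2n h(X^n+\sqrt t\,N^n)\}$ is concave in $t>0$.

**Lemma 3** (strong functional representation, Li and El Gamal [19]). Let $A,V,C$ be random vectors with $I=I(A;V\mid C)<\infty$, measured in bits. There is a random variable $Z$, independent of $(A,C)$, such that $V$ can be represented as a function of $(A,C,Z)$ with
$$H(V\mid C,Z)\le I+\log_2(I+1)+4 .$$

## III. Main Results for the Gaussian Channel

We first define the message problem. Let $\beta$ be a vector of precisions with $\beta_k\ge a_k$. Let $t_0<t_1<\dots<t_J$ be the distinct values among the $a_k$ and $\beta_k$, so that $J\le2K-1$. There is one message for each $j=1,\dots,J$.

- Receiver $k$ *knows* message $j$ if $t_j\le a_k$.
- Receiver $k$ *wants* message $j$ if $a_k<t_j\le\beta_k$.

If some receiver wants message $j$, put
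$$r_j=\tfrac12\log\frac{t_j}{t_{j-1}},\qquad \Gamma_j=\min\{\gamma_k: k\text{ wants }j\}. \tag{2}$$
Otherwise put $r_j=0$.

**Definition 2.** The vector $\beta$ is *supportable* if the following holds for every $\eta>0$. There are channel codes of every length $n$ in which message $j$ has rate at least $r_j/b-\eta$ and every codeword has energy at most $nP$. When the messages are independent and uniform, each receiver, given the messages it knows, decodes those it wants with error probability tending to zero.

Next we define a power $P^\circ(\beta)$. Let
$$c(\gamma,s)=\frac{\gamma}{2(1+\gamma s)} .$$
This is the rate per unit power, at SNR $\gamma$, of a thin signal layer that lies above a total power $s$.

Start with the function $g_J\equiv0$ on $[0,\infty)$, and proceed for $j=J,J-1,\dots,1$. If $r_j=0$, put $p_j=0$ and $g_{j-1}=g_j$. Otherwise let $p_j$ solve
$$\int_0^{p_j}\big[c(\Gamma_j,s)-c(g_j(s),s)\big]^+ds=\frac{r_j}{b}, \tag{3}$$
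and put
$$g_{j-1}(s)=\begin{cases}\max\{g_j(s),\Gamma_j\},&s<p_j,\\ g_j(s),&s\ge p_j.\end{cases} \tag{4}$$
Each $g_j$ is a nonincreasing, right-continuous step function that vanishes for large $s$. Hence (3) has exactly one solution. Finally, define
$$P^\circ(\beta)=\max_jp_j,\qquad \mathcal D^\circ=\{D: P^\circ(1/D_1,\dots,1/D_K)\le P\},$$
with $P^\circ=0$ if $J=0$.

The value $g_j(s)$ is the SNR needed to decode the layer at height $s$ when messages $1,\dots,j$ are known. Step (3) puts message $j$ into the lowest layers that still have room at SNR $\Gamma_j$.

**Theorem 1.**

1. If $D\in\mathcal D^\circ$, then $[2D]\in\mathcal D$.
2. If $D\in\mathcal D$, then $[\kappa D]\in\mathcal D^\circ$, both for $\kappa=K$ and for
$$\kappa=1+\log\frac{\max_k 1/D_k}{\min_k a_k}.$$

The scheme behind the first statement is digital, which gives the following consequence.

**Corollary 1.** If any code achieves $D$, then a digital scheme achieves $[2\kappa D]$ with the same power and bandwidth. Here $\kappa\le\min\{K,\,1+\log(1/\min_kD_k)\}$.

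Theorem 1 follows from an inner bound and an outer bound, each of which has free parameters.

**Theorem 2.** Let $P^\circ(\beta)\le P$ and $0<\theta<1$. Then the vector with entries
$$D_k=\begin{cases}\big(a_k+(1-\theta)\beta_k\big)^{-1},&\theta\beta_k>a_k,\\ 1/a_k,&\text{otherwise}\end{cases} \tag{5}$$
is achievable.

**Theorem 3.** Let $D\in\mathcal D$ and $\delta_k=1/D_k-a_k$. Choose $\beta_k\in[a_k,1/D_k]$, and put
$$\varphi(w)=\max\{1/\delta_k: a_k<w\le\beta_k\},$$
where the maximum of the empty set is zero. If
$$\int_0^\infty\varphi(w)\,dw<1, \tag{6}$$
then $P^\circ(\beta)\le P$.

Condition (6) holds, for instance, if receiver $k$ keeps a fraction $\lambda_k$ of its precision gain, $\beta_k=a_k+\lambda_k\delta_k$, and $\sum_k\lambda_k<1$.

At high resolution the factor 2 disappears. If $D\in\mathcal D$ and $Ka_kD_k<\theta$ for all $k$, then Theorems 1 and 2 show that the digital scheme achieves $KD/(1-\theta)$. The remaining factor cannot be reduced.

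**Proposition 1.** For every $K$, the constant $K$ in the second statement of Theorem 1 cannot be replaced by a smaller one.

As an illustration, take two receivers with $\gamma_1>\gamma_2$ and $a_1<a_2<\beta_2\le\beta_1$. The stronger receiver then has the poorer side information. The recursion gives
$$P^\circ=\max\left\{\frac{(\beta_1/a_1)^{1/b}-1}{\gamma_1},\ \ \frac{(\beta_2/a_2)^{1/b}(1+\gamma_2p)-1}{\gamma_2}\right\},\qquad p=\frac{(\beta_1/\beta_2)^{1/b}-1}{\gamma_1}.$$

In particular, let $a_1=1$, $\beta_1=\beta_2=(1+\gamma_1P)^b$ and $a_2=\beta_2(1+\gamma_2P)^{-b}$. Then $P^\circ=P$, so both receivers come within a factor 2 of their point-to-point optima.

Ordinary separation cannot match this within any fixed factor as $b\to\infty$. It would have to run the common message at a rate approaching the capacity of receiver 2. The private rate per channel use would then vanish, and receiver 1 would fall short by a factor exponential in $b$. This is the effect found in [3], [4].

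## IV. Proofs for the Gaussian Channel

### A. The Inner Bound

Theorem 2 is the combination of the next two lemmas. The first concerns only the channel. The second does not use the form of the channel.

**Lemma 4.** If $P^\circ(\beta)\le P$, then $\beta$ is supportable.

*Proof.* Let $0=s_0<\dots<s_L$ be the distinct values among $0,p_1,\dots,p_J$. Layer $\ell$ has power $s_\ell-s_{\ell-1}$. When the higher layers have been removed and the lower ones are treated as noise, its capacity at SNR $\gamma$ is
$$C_\ell(\gamma)=\int_{s_{\ell-1}}^{s_\ell}c(\gamma,s)\,ds=\tfrac12\log\frac{1+\gamma s_\ell}{1+\gamma s_{\ell-1}} .$$

Each $g_j$ has a constant value $g_{j,\ell}$ on $(s_{\ell-1},s_\ell)$. Split message $j$ into $L$ parts, where part $\ell$ has rate $C_\ell(g_{j-1,\ell})-C_\ell(g_{j,\ell})$. By (3) and (4), these rates add up to $r_j/b$.

Each layer has an independent Gaussian codebook, indexed by the $\ell$-th parts of all the messages. The transmitter sends the sum of the $L$ codewords. Given messages $1,\dots,j-1$, the unknown rate in layer $\ell$ telescopes to $C_\ell(g_{j-1,\ell})$.

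Consider a receiver that wants message $j$ and already has messages $1,\dots,j-1$. Its SNR is at least $\Gamma_j$. Let $\ell_0$ be the lowest layer in which message $j$ has positive rate, so that $g_{j,\ell_0}<\Gamma_j$. Since $g_j$ is nonincreasing, (4) gives
$$g_{j-1,\ell}\le\Gamma_j\quad\text{for every }\ell\ge\ell_0 .$$
The receiver can therefore decode layers $L,L-1,\dots,\ell_0$ in turn, and this recovers message $j$. The messages it wants are consecutive and immediately follow those it knows, so it can decode them one after another.

To meet the conditions of Definition 2, reduce all powers and positive rates slightly. Replace any codeword of energy above $nP$ by zero, and count this as an error. The error probability of the random code tends to zero, so a good deterministic code exists. ∎

**Lemma 5.** If $\beta$ is supportable and $0<\theta<1$, then the vector (5) is achievable.

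*Proof.* Call receiver $k$ *active* if $\theta\beta_k>a_k$. The other receivers estimate the source from their side information alone. For an active receiver, define $i_k$ and $l_k$ by $t_{i_k}=a_k$ and $t_{l_k}=\beta_k$. Write $\bar\theta=1-\theta$ and $t_{-1}=0$.

*Quantization.* Let $V_0-V_1-\dots-V_J-S$ be a Gaussian Markov chain in which $V_j$ observes $S$ at SNR $\bar\theta t_j$. Its noises are independent of the side information. Thus
$$\operatorname{Var}(S\mid V_j,T_k)=\frac1{a_k+\bar\theta t_j}. \tag{7}$$

Fix a length $q$. For $j=0,\dots,J$, apply Lemma 3 with $(A,V,C)=(S^q,V_j^q,V_{j-1}^q)$, where $V_{-1}$ is constant, using independent variables $Z_j$. Put $Z=(Z_0,\dots,Z_J)$ and $Q_j=(V_0^q,\dots,V_j^q)$. Given $Z$, each $Q_j$ is a discrete function of $S^q$. Without this conditioning, the variables have the Gaussian joint law above.

Since $Z$ is independent of $S^q$,
$$H(Q_j\mid Z)=I(S^q;Q_j,Z)=qI(S;V_j)+I(S^q;Z\mid Q_j).$$
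By Lemma 3 and the chain rule, the last term is $O(\log q)$. Data processing gives $I(T_k^q;Z\mid Q_j)\le I(S^q;Z\mid Q_j)$. Therefore
$$H(Q_j\mid Z,T_k^q)=H(Q_j\mid Z)-I(T_k^q;Q_j,Z)=qI(S;V_j\mid T_k)+O(\log q).$$
Taking differences and using (7), we obtain, for $0\le j\le l_k$,
$$H_{k,j}:=H(Q_{l_k}\mid Q_{j-1},Z,T_k^q)=\frac q2\log\frac{a_k+\bar\theta\beta_k}{a_k+\bar\theta t_{j-1}}+O(\log q).$$

If $j>i_k$, the fraction in this expression is strictly less than $\beta_k/t_{j-1}$. If $j\le i_k$, it is at most $(a_k+\bar\theta\beta_k)/a_k$, which is strictly less than $\beta_k/a_k$ because the receiver is active. Hence we can fix a large $q$ and a small $\eta>0$ such that, for every active $k$ and every $0\le j\le l_k$,
$$H_{k,j}+\eta<q\sum_{i=\max\{j,\,i_k+1\}}^{l_k}(r_i-\eta). \tag{8}$$

*Binning.* A source block consists of $M$ independent copies of this construction, and so has $m=Mq$ samples. For now, the variables $Z$ are randomness shared by all terminals. For each $j$ with $r_j>0$, assign to every possible sequence $Q_j^M$ an independent uniform bin index of rate $r_j-\eta$ per source sample.

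Suppose receiver $k$ has the bin indices $i_k+1,\dots,l_k$. It looks for a unique sequence $\tilde Q_{l_k}^M$ that matches these indices and satisfies
$$-\log\Pr\big(\tilde Q_{l_k}^M\mid\tilde Q_{j-1}^M,Z^M,T_k^m\big)\le M(H_{k,j}+\eta),\qquad 0\le j\le l_k .$$
The true sequence passes this test with probability tending to one, by the law of large numbers.

At most $e^{M(H_{k,j}+\eta)}$ sequences pass the test and first differ from the true one in layer $j$. For each of them, the bin indices $i\ge j$ are independent of the true indices. By (8) and the union bound, the error probability tends to zero as $M\to\infty$.

After decoding, the receiver can compute the bin indices $1,\dots,i_k$ of this source block as well.

*Scheduling.* We send $B_0$ source blocks in $B_0+J-1$ channel blocks, each of length $\lfloor bm\rfloor$. In channel block $\sigma$, message $j$ is bin index $j$ of source block $\sigma-J+j$. If there is no such source block, the message is a fixed value.

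Add to every message an independent shared offset, uniform on the message set. The messages entering the channel code are then independent and uniform, so the code of Definition 2 applies.

We claim that, barring decoding errors, receiver $k$ has the messages it is supposed to know before it decodes channel block $\sigma$. These are the messages $j\le i_k$, and they belong to source blocks $\tau\le\sigma-J+i_k$. To decode source block $\tau$, the receiver needs its bin indices $i_k+1,\dots,l_k$. The last of these to be sent is in channel block
$$\tau+J-i_k-1\le\sigma-1 .$$
The claim follows by induction on $\sigma$.

For fixed $B_0$, a union bound over the first decoding error shows that the total error probability tends to zero as $M\to\infty$. The bandwidth ratio is at most $b(B_0+J-1)/B_0$, which is close to $b$ for large $B_0$.

*Reconstruction.* An active receiver outputs $\mathbb E[S\mid V_{l_k},T_k]$ sample by sample, clipped to $[-A_0,A_0]$. For large $A_0$, the mean squared error of this rule is arbitrarily close to (7) with $j=l_k$.

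The squared error of a sample is at most $(|S|+A_0)^2$, and decoding errors have vanishing probability. The empirical distortion therefore converges in $L^1$ to that mean squared error. Consequently, one realization of the shared randomness is good for all receivers at once, and we fix it. ∎

### B. The Outer Bound

We begin with a comparison lemma. It shows that no family of information curves can use less power than the recursion (3)–(4).

**Lemma 6.** Let $E_0,\dots,E_J$ be functions on $[0,\infty)$ with the following properties.

- (a) Each $E_j$ is concave, and $1\le E_j(\gamma)\le1+\gamma P$.
- (b) Each ratio $E_{j-1}/E_j$ is nondecreasing and at least 1.
- (c) $E_{j-1}(\Gamma_j)\ge e^{2r_j/b}E_j(\Gamma_j)$ whenever $r_j>0$.

Then $P^\circ(\beta)\le P$.

*Proof.* Define
$$\hat E_j(\gamma)=\exp\Big\{2\int_0^\infty c\big(\min\{\gamma,g_j(s)\},s\big)\,ds\Big\}.$$
We show by downward induction that $\hat E_j\le E_j$. This holds for $j=J$, because $\hat E_J\equiv1$. Suppose it holds for $j$. If $r_j=0$, then $\hat E_{j-1}=\hat E_j\le E_j\le E_{j-1}$.

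Now let $r_j>0$, and put $\gamma^*=g_j(p_j)$. The integrand in (3) is positive somewhere, so $\gamma^*<\Gamma_j$. There are three ranges of $\gamma$.

1. Let $\gamma\le\gamma^*$. For $s<p_j$ we have $g_j(s)\ge\gamma^*\ge\gamma$. Hence (4) does not change $\min\{\gamma,g_j(s)\}$ for any $s$, and
$$\hat E_{j-1}(\gamma)=\hat E_j(\gamma)\le E_{j-1}(\gamma).$$

2. Let $\gamma\ge\Gamma_j$. By (3) and (4), $\hat E_{j-1}(\gamma)=e^{2r_j/b}\hat E_j(\gamma)$. By (b) and (c),
$$e^{2r_j/b}\hat E_j(\gamma)\le e^{2r_j/b}E_j(\gamma)\le E_{j-1}(\gamma).$$

3. Let $\gamma^*\le\gamma\le\Gamma_j$. For $s<p_j$ we have $g_{j-1}(s)\ge\gamma$, and these values of $s$ contribute the factor $1+\gamma p_j$ to $\hat E_{j-1}(\gamma)$. For $s\ge p_j$ we have $g_{j-1}(s)\le\gamma^*$, and these contribute a factor that does not depend on $\gamma$. So $\hat E_{j-1}$ is affine on this range. It is at most $E_{j-1}$ at both endpoints, and $E_{j-1}$ is concave. The inequality therefore holds throughout the range.

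This completes the induction.

The function $g_0$ is at least $\min_k\gamma_k$ on $[0,P^\circ)$ and is zero elsewhere. For $0<\gamma\le\min_k\gamma_k$ we conclude that
$$1+\gamma P^\circ=\hat E_0(\gamma)\le E_0(\gamma)\le1+\gamma P. \qquad∎$$

*Proof of Theorem 3.* The proof has two steps. The first uses only the source, and the second uses only the channel.

*Step 1: choosing the auxiliary variables.* Put
$$y(w)=1-\int_0^w\varphi(u)\,du,\qquad v_j=\frac{t_j}{y(t_j)},\qquad U_j=U(v_j).$$
By (6), $0<y\le1$, and $y$ is nonincreasing. Hence the $v_j$ are increasing, and $v_j\ge t_j$. For any code,
$$U_0-U_1-\dots-U_J-X^n-Y_k^n$$
is a Markov chain.

Suppose receiver $k$ wants message $j$. Then $v_{j-1}\ge t_{j-1}\ge a_k$, so Lemma 1 applies to the pair $(v_{j-1},v_j)$. On $(t_{j-1},t_j]$ we have $\varphi\ge1/\delta_k$. The function $w+\delta_ky(w)$ is therefore nonincreasing there, and
$$\frac{v_j(v_{j-1}+\delta_k)}{v_{j-1}(v_j+\delta_k)}
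=\frac{t_j}{t_{j-1}}\cdot\frac{t_{j-1}+\delta_ky(t_{j-1})}{t_j+\delta_ky(t_j)}\ge\frac{t_j}{t_{j-1}} .$$

Take codes as in Definition 1 and let $\epsilon\to0$. Apply Lemma 1 with $d=D_k+\epsilon$, and use $n\le(b+\epsilon)m$. This gives
$$\frac1nI(U_j;Y_k^n\mid U_{j-1})\ge\frac{r_j}b-o(1)\qquad\text{whenever }k\text{ wants }j. \tag{9}$$

*Step 2: the information curves.* For each of these codes, let $Y(\gamma)=\sqrt\gamma\,X^n+N^n$ and
$$E_j(\gamma)=\exp\Big\{\frac2nI\big(X^n;Y(\gamma)\mid U_j\big)\Big\}.$$
The power constraint gives $1\le E_j(\gamma)\le1+\gamma P$.

To see that $E_j$ is concave, first condition on $U_j=u$. The corresponding exponential equals $\gamma f_u(1/\gamma)/(2\pi e)$, where $f_u$ is the concave function of Lemma 2. It is thus concave in $\gamma$. The function $E_j$ is the geometric mean of these functions over $u$, and a geometric mean of positive concave functions is concave. This proves (a).

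By the Markov chain,
$$\frac{E_{j-1}(\gamma)}{E_j(\gamma)}=\exp\Big\{\frac2nI\big(U_j;Y(\gamma)\mid U_{j-1}\big)\Big\}.$$
An output with smaller $\gamma$ is a degraded version of one with larger $\gamma$, which proves (b). Applying (9) to the weakest receiver that wants message $j$ gives (c) up to a factor $1-o(1)$.

By (a), all these functions are $P$-Lipschitz and equal 1 at the origin. They converge pointwise along a subsequence of the codes. The limits satisfy (a), (b) and (c), and Lemma 6 completes the proof. ∎

### C. Combining the Bounds

*Proof of Theorem 1.* For the first statement, apply Theorem 2 with $\beta_k=1/D_k$ and $\theta=1/2$. If $\beta_k>2a_k$, receiver $k$ attains $(a_k+\beta_k/2)^{-1}\le2D_k$. Otherwise it attains $1/a_k\le2D_k$.

For the second statement, put $\beta_k=\max\{a_k,1/(\kappa D_k)\}$. By Theorem 3, it suffices to verify (6).

Let $\kappa=K$. Every receiver with $\beta_k>a_k$ satisfies
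$$\frac{\beta_k-a_k}{\delta_k}=\frac{\beta_k-a_k}{K\beta_k-a_k}<\frac1K .$$
The integral in (6) is at most the sum of these terms, and so is less than 1.

Now let $\kappa=1+\Lambda$, where $\Lambda=\log\big(\max_kD_k^{-1}/\min_ka_k\big)$. If $\Lambda=0$, then $\varphi\equiv0$. Otherwise, for $a_k<w\le\beta_k$,
$$\delta_k=\kappa\beta_k-a_k>(\kappa-1)w=\Lambda w .$$
Thus $\varphi(w)<1/(\Lambda w)$. Moreover, $\varphi$ vanishes outside $(\min_ka_k,\max_kD_k^{-1}]$. The integral in (6) is again less than 1. ∎

*Proof of Proposition 1.* Take $b=1$, all $a_k=1$, and $\gamma_1<\dots<\gamma_K$. Uncoded transmission achieves $D_k=1/(1+\gamma_kP)$.

Fix $\kappa\ge1$, and take $\gamma_1$ large enough that $\beta_k=(1+\gamma_kP)/\kappa$ exceeds 1. Then $t_0=1$, $t_j=\beta_j$ and $\Gamma_j=\gamma_j$. With $p_{K+1}=0$, equation (3) becomes
$$1+\gamma_jp_j=\frac{t_j}{t_{j-1}}(1+\gamma_jp_{j+1}).$$
Solving this recursion, with the convention $1/\gamma_{K+1}=0$, gives
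$$P^\circ(\beta)+\frac1{\gamma_1}=\sum_{k=1}^K\Big(\frac1{\gamma_k}-\frac1{\gamma_{k+1}}\Big)\beta_k\ge\frac P\kappa\sum_{k=1}^K\Big(1-\frac{\gamma_k}{\gamma_{k+1}}\Big).$$
Let $\gamma_1$ and all the ratios $\gamma_{k+1}/\gamma_k$ grow. The right side tends to $KP/\kappa$, so $P^\circ(\beta)\le P$ can persist only if $\kappa\ge K$. ∎

## V. Extension to General Broadcast Channels

Now let the channel be any memoryless broadcast channel $p(y_1,\dots,y_K\mid x)$ on finite alphabets. It need not be degraded. The source and the side information are as before, and the power constraint is dropped from Definitions 1 and 2.

Let $\mathcal D_g$ be the distortion region. Let $\mathcal D_g^\circ$ be the set of $D$ for which $(1/D_1,\dots,1/D_K)$ is supportable.

**Theorem 4.** If $D\in\mathcal D_g^\circ$, then $[2D]\in\mathcal D_g$. If $D\in\mathcal D_g$, then $[\kappa D]\in\mathcal D_g^\circ$ for both values of $\kappa$ in Theorem 1.

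*Proof.* The first statement follows from Lemma 5 with $\theta=1/2$, whose proof applies to any channel.

For the second, put $\beta_k=\max\{a_k,1/(\kappa D_k)\}$. Condition (6) was verified in Section IV-C. Lemma 1 and Step 1 of the proof of Theorem 3 do not use the form of the channel, so (9) holds. Fix one of the codes there, and regard $n$ channel uses as a single use of a larger channel.

Build a superposition code over $M$ uses of this channel. Draw $U_0^M$ i.i.d. For each value of the first $j$ messages, draw $U_j^M$ memorylessly from the conditional law of $U_j$ given $U_{j-1}$. Finally, draw the channel input from the conditional law of $X^n$ given $U_J$.

A receiver that has messages $1,\dots,j-1$ knows $U_{j-1}^M$. Given this sequence, the wrong candidates for $U_j^M$ are independent of the receiver's output. Threshold decoding with the conditional information density therefore recovers message $j$ at any rate below
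$$\tfrac1nI(U_j;Y_k^n\mid U_{j-1})$$
per original channel use.

Each receiver decodes the messages it wants in increasing order. Block lengths that are not multiples of $n$ are handled by padding. By (9), the rates can be made arbitrarily close to $r_j/b$, so $\beta$ is supportable. ∎

Theorem 4 does not compute $\mathcal D_g^\circ$. It shows that any solution of the message problem for a given channel also solves the lossy problem, to within a factor $2\kappa$.

## VI. Concluding Remarks

We characterized the quadratic Gaussian Wyner–Ziv broadcast region, for any number of receivers, to within a factor of at most $2K$. The bound holds uniformly over channel gains, side information and bandwidth. Ordinary separation has no such guarantee. A digital scheme regains it once the channel decoders may use what the source decoders have already recovered, and this is true on general broadcast channels as well.

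The characterization is approximate, and we have not determined the exact region. Proposition 1 shows that the factor $K$ cannot be improved for the region $\mathcal D^\circ$. We do not know whether the additional factor 2 is needed. We also do not know whether hybrid digital–analog coding can remove the dependence on $K$ when the receivers have side information.

## Appendix: Proof of Lemma 1

Write $a=a_k$ and $Y=Y_k^n$. Let $\hat S$ be the receiver's estimate, a function of $(Y,U(a))$.

The increment $U(v)-U(a)$ equals $(v-a)S^m$ plus Gaussian noise of variance $v-a$ per sample. This noise is independent of $(S^m,Y,U(a))$. Consider the estimate
$$\tilde S=\frac{\hat S/d+U(v)-U(a)}{1/d+v-a}.$$
Its mean squared error per sample is at most
$$\frac{1/d+v-a}{(1/d+v-a)^2}=\frac1{v+\delta}.$$

Given $U(v)$, the earlier value $U(a)$ is independent of $(S^m,Y)$, by the Brownian bridge decomposition of (1). Hence $\mathbb E[S^m\mid Y,U(v)]$ also has mean squared error at most $1/(v+\delta)$ per sample.

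Let $\tau=v'-v$ and $\Delta=U(v')-U(v)$. Then $\Delta$ is $\tau S^m$ plus Gaussian noise of variance $\tau$ per sample, independent of $(S^m,Y,U(v))$. Therefore
$$h(\Delta\mid U(v))=\frac m2\log2\pi e\Big(\tau+\frac{\tau^2}{v}\Big).$$
Since the Gaussian law maximizes entropy for a given second moment,
$$h(\Delta\mid Y,U(v))\le\frac m2\log2\pi e\Big(\tau+\frac{\tau^2}{v+\delta}\Big).$$
The difference of these two entropies is $I(U(v');Y\mid U(v))$. It is at least
$$\frac m2\log\frac{1+\tau/v}{1+\tau/(v+\delta)}=\frac m2\log\frac{v'(v+\delta)}{v(v'+\delta)}. \qquad∎$$
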